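\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\boldsymbol{\tau}}\newcommand{\ex}{\mathbf{e}_x}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bW}{\mathbf{W}}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\p}{\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Degrees of freedom in the steadily forced
Navier-Stokes-alpha model}}
\author{Claude}
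\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We examine the number of degrees of freedom of the three dimensional
Navier-Stokes-alpha (NS$-\alpha$) model. The $k^{-3}$ rolloff of its
spectrum suggests the count
$N_{dof}=(L/\alpha)Re^{3/2}=(L/\alpha)^3Re_\alpha^{3/2}$, where
$Re_\alpha$ is the Reynolds number at the scale $\alpha$. We prove that
the dimension of the global attractor can exceed this count by a power.
In large periodic boxes there are smooth, time-independent forces for
which the dimension is at least $c(L/\alpha)^3Re_\alpha^{13/8}$, with
the Reynolds number computed from the largest mean dissipation rate on
the whole attractor. We first construct a dynamo driven by sheared
Kelvin waves. Then we place many copies of it in a steady flow that
nearly solves the inviscid equations, and we count the unstable modes of
that flow. We close by discussing related work and the questions that
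remain.
\end{abstract}

\section{Introduction}

A turbulence model saves work when it has fewer active degrees of
freedom than the flow it represents. The NS$-\alpha$ model aims at such
a saving by transporting circulation with a filtered velocity,
\begin{equation}\label{model}
\p_t\bv-\bu\times\curl\bv+\nabla p=\nu\Delta\bv+\mathbf f,\quad
\bv=(1-\alpha^2\Delta)\bu,\quad \dv\bu=0 .
\end{equation}
We take a periodic box of side $L$, fields of zero mean and a steady
force. The model then has a global attractor $\mathcal A$ \cite{FHT2}.
As in that paper, its dissipation rate is
\begin{equation}\label{eps}
\epsilon_\alpha=\sup_{\bu(0)\in\mathcal A}\ \limsup_{T\to\infty}
\frac{\nu}{TL^3}\int_0^T\!\!\int
\big(|\nabla\bu|^2+\alpha^2|\Delta\bu|^2\big)\,d^3x\,dt .
\end{equation}
We write $Re=L^{4/3}\epsilon_\alpha^{1/3}/\nu$ and
$Re_\alpha=\alpha^{4/3}\epsilon_\alpha^{1/3}/\nu$.

Foias, Holm and Titi \cite{FHT1} argued that the spectrum of $\bu$
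steepens to $k^{-3}$ below the scale $\alpha$, so that the inertial
range ends at $\kappa_\alpha=(\epsilon_\alpha/\nu^3\alpha^2)^{1/6}$.
Assuming that turbulence is extensive, they arrived at the count
\begin{equation}\label{ndof}
N_{dof}=(L\kappa_\alpha)^3=\frac L\alpha Re^{3/2}
=\Big(\frac L\alpha\Big)^3Re_\alpha^{3/2}.
\end{equation}
Their rigorous bound on the fractal dimension of $\mathcal A$ is larger,
namely $C(L/\alpha)^{3/4}Re^{9/4}$ \cite{FHT2}, and they suggested that
it might be improved. Numerical resolution studies later agreed with
(\ref{ndof}) \cite{Graham}. One may therefore ask whether
$\dim\mathcal A\le CN_{dof}$. Our main result is that this is false.

\paragraph{Theorem.}{\it There are absolute positive constants
$c,C,n_0,R_0$ with the following property. Given $\nu,\alpha>0$ and
$R\ge R_0$, there is a length $L_0\le\alpha$ such that, for every
integer multiple $L$ of $L_0$ with $L/\alpha\ge R^{n_0}$, some smooth
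steady force gives $cR\le Re_\alpha\le CR$ and Hausdorff dimension}
\begin{equation}\label{main}
\dim_H\mathcal A\ \ge\ c\Big(\frac L\alpha\Big)^3Re_\alpha^{13/8}
\ =\ c\,Re_\alpha^{1/8}\,N_{dof}.
\end{equation}

The bound is {\bfi extensive}, as the count (\ref{ndof}) is, but the
number of degrees of freedom per unit volume has a larger exponent.
Taking $L/\alpha\le2R^{n_0}$ gives
\begin{equation}
\dim_H\mathcal A\ge c\,N_{dof}^{1+\delta_0},\qquad
\delta_0=1/(24n_0+12).
\end{equation}
The proof produces a manifold of this dimension inside $\mathcal A$.
Thus no system of $O(N_{dof})$ ordinary differential equations can
reproduce the long-time dynamics for every steady force. The ratio
$\alpha/L$ tends to zero in our examples, and we make no claim about the
exponent when this ratio is fixed.

The mechanism is as follows. At scales far below $\alpha$, a perturbation
of the vorticity $\curl\bv$ induces very little velocity. It is carried
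and stretched like the magnetic field in a {\bfi kinematic dynamo}. We
therefore seek a steady flow with many dynamo modes. The difficulty is
that (\ref{eps}) involves every solution on the attractor, and we can
control these only through the size of the force. The steady flow must
then solve the inviscid equations up to an error as small as the viscous
term.

Section 2 constructs a single dynamo cell. Section 3 builds the steady
flow and estimates its force. Section 4 locates a gap in the spectrum of
the linearized equations, and section 5 counts the eigenvalues beyond the
gap. Section 6 is a short guide to related work.

\section{A Kelvin-wave dynamo}

\paragraph{The carrier flow.}
Let $\psi=-\cos y-2\cos z$ and $\bU^0=(0,-\p_z\psi,\p_y\psi)$. Near the
minimum of $\psi$ we use action-angle variables, with
$dy\,dz=dJ\,d\theta$, $\theta\in\mathbb R/4\mathbb Z$, and $\theta=0$ on
the positive $y$ axis. Then $\bU^0=\Omega(J)\p_\theta$ with $\Omega>0$.
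Put
\[
\rho=|\nabla J|,\qquad \sigma=\rho^{-2}\nabla J\cdot\nabla\theta .
\]
The reflections in $z$ and $y$ act as $\theta\to-\theta$ and
$\theta\to2-\theta$. Hence $\rho$ is even in $\theta$, $\sigma$ is odd,
and both have period 2. For the quadratic part of $\psi$, the product
$\nabla J\cdot\nabla\theta$ is a nonzero multiple of $yz/(y^2+2z^2)$. We
may thus fix a small $J_*$ with $s_0=\sigma(J_*,1/2)\ne0$. We write
$\Omega_*=\Omega(J_*)$.

\paragraph{The cell problem.}
Let $d=\rho^2/\Omega$, $d_0=1/(\rho^2\Omega)$ and $s=\sigma$, all
evaluated at $J_*$. Put $\theta_j=j+1/2$ and
$s_j=s(\theta_j)=(-1)^js_0$. We regard $\theta$ as time and let
$\bB\in L^2(\mathbb R^2;\mathbb C^2)$ evolve by
\begin{equation}\label{cell}
(\p_\theta+Y\p_X)\bB=\big[d\,(\p_Y+is)^2-d_0+E\big]\bB,\qquad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\end{equation}
except at the times $\theta_j$, when it receives a {\bfi kick},
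\begin{equation}\label{kick}
\bB(\theta_j+)=e^{-\cG_j}\bB(\theta_j-),\qquad
\cG_j=G(X)(\p_Y+is_j)-G'(X)E^T .
\end{equation}
Let $\cM$ be the evolution from $\theta=0$ to $\theta=2$.

\paragraph{Lemma 1.}{\it There is $\varrho>0$ such that, for all large
$A$, some odd $G\in C_c^\infty(\mathbb R)$ with $|G'|\le CA$ has this
property: $\cM$ has no spectrum on the circle $|z|=\varrho A^2$, and has
spectrum outside it.}

\medskip\noindent{\it Proof.}
Let $S(\theta,\theta')$ be the scalar propagator of (\ref{cell}) without
$E$. It sends the Fourier mode $(\xi,\eta)$ to
$(\xi,\eta-\xi(\theta-\theta'))$, with a positive damping factor. For
$1/2\le\theta-\theta'\le1$ this factor is at most
$Ce^{-c(\xi^2+\eta^2)}$, so $\p_XS$ is bounded. Take an even bump function
$a\ge0$, put $\omega=4|s_0|$ and $p_j=-i\p_Y+s_j$, and set
\[
G(X)=A\,a(X/A)\sin\omega X,\qquad K_j=A^{-1}G'e^{-iGp_j}.
\]
We have $e^{-\cG_j}=e^{-iGp_j}(1+G'E^T)$ and $E^T(1+E)E^T=E^T$. Therefore
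\[
A^{-2}\cM=N\,S(2,\tfrac32)K_1S(\tfrac32,\tfrac12)K_0S(\tfrac12,0)
+O(A^{-1}),
\]
where $N=(1+E/2)E^T(1+E/2)$ is a projection of rank one. It suffices to
study the scalar product.

Let $\Pi_j$ restrict to $|p_j|\le Q/A$ and $X/A\in{\rm supp}\,a$. Since
$K_j=i(Ap_j)^{-1}[\p_X,e^{-iGp_j}]$, replacing $K_j$ by $\Pi_jK_j\Pi_j$
changes the product by $O(1/Q)$. Cyclic permutations of bounded factors
preserve the nonzero spectrum and the resolvent bounds, because
$z(z-BC)^{-1}=1+B(z-CB)^{-1}C$. So we consider $C_1K_1C_0K_0$, with
$C_j=\Pi_{j+1}S(\theta_{j+1},\theta_j)\Pi_j$.

In $C_j$ the cutoffs force $|\xi+2s_j|\le2Q/A$. Remove the factor
$e^{-2is_jX}$ and use the variables $x=X/A$, $p=Ap_j$. As $A\to\infty$,
$C_j$ converges in norm to $D_j\Pi\Sigma\Pi$. Here $D_j>0$ is the damping
factor at $\xi=-2s_j$, $p_j=0$, the cutoff $\Pi$ is to a compact set, and
$\Sigma$ is the unitary shear with kernel
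$(2\pi)^{-1}e^{i(x-x')(p'-p)}$. This limit is compact. In the same
variables $K_j$ is multiplication by
\[
e^{\pm i\omega Ax}\big[\omega a(x)\cos\omega Ax+O(A^{-1})\big]
e^{-ipa(x)\sin\omega Ax},
\]
which converges weakly to $H(x,p)=\omega J_1(pa(x))/p$, where $J_1$ is the
Bessel function. Write $\Pi\Sigma\Pi$ as a product of two compact
contractions and permute once more. Each $K_j$ then stands between compact
operators, so the product converges in norm. Its limit is a cyclic
permutation of $D_0D_1(\Sigma\Pi H)^2$. Moreover $\Pi H\to H$ uniformly as
$Q\to\infty$.

Now $H\in L^1\cap L^\infty$, so
$K={\rm sgn}(H)|H|^{1/2}\Sigma|H|^{1/2}$ is Hilbert-Schmidt, and
\[
{\rm Tr}\,K^2=\frac1{4\pi^2}\int H(x,p)H(x',p')e^{2i(x-x')(p'-p)}
\,dx\,dp\,dx'dp' .
\]
Take $a(x)=a_1(x/\varepsilon)$. Since
$\int_{\mathbb R}J_1(p)\,dp/p=2$, dominated convergence gives
$\varepsilon^{-2}{\rm Tr}\,K^2\to(\omega|\{a_1>0\}|/\pi)^2>0$. Fix a small
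$\varepsilon$. By Lidskii's theorem, the compact operator
$D_0D_1(\Sigma H)^2$ has a nonzero eigenvalue. Choose a circle
$|z|=\varrho$ that misses its spectrum and has this eigenvalue outside.
The resolvent bound on the circle, and the presence of spectrum outside
it, persist on taking first $Q$ and then $A$ large. \hfill$\Box$

\paragraph{Choice of constants.}
Define $\gamma_-$ by $e^{2\gamma_-/\Omega_*}=\varrho A^2$. A kick has norm
at most $k_0=1+\sup|G'|$, and the evolution between two kicks has norm at
most 2. We fix $A$ so large that $\varrho A^2>4k_0$ and $\gamma_->C_1+1$,
where $C_1$ is an absolute constant specified in section 4. We fix
$\gamma_+$ with $e^{2\gamma_+/\Omega_*}>4k_0^2$.

We also need a way to switch a cell off. Let $\varsigma\not\equiv0$ be
smooth, odd, 1-periodic and supported within $1/8$ of the integers. It is
not affine between two kicks. Hence replacing $s$ by $s-\Lambda\varsigma$
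in (\ref{cell}) reduces the norm of the evolution between kicks to
$Ce^{-c\Lambda^2}$. We fix $\Lambda$ so that this is less than $1/k_0$.

\section{Steady flows that need little forcing}

\paragraph{Scales and coordinates.}
We choose units in which
\begin{equation}
\nu=1,\qquad \alpha=m^{5/2},\qquad L=2\pi\ell\in mP\,\mathbb N .
\end{equation}
Here $P$ is a large constant, fixed in section 5, and $m\ge m_0(P)$. Let
$r$ be the first multiple of $P$ above $m^{n_1}$, and let
$\ell\ge r^{n_1}$. The exponents in the symbols $m^C$ and $r^C$ below are
absolute. The integer $n_1$ is chosen large compared with them, so that
$m^C/\sqrt r$ and $r^C/\ell$ are small. Bounds of this form on explicit
fields also hold for the finitely many derivatives that we use.

The flow $\bU=\ell\,\bU^0(y/\ell,z/\ell)$ is a steady solution of the
inviscid model. We use the volume-preserving coordinates $x$,
$Y=\ell(J-J_*)$, $Z=\ell\theta$, and put $X=x/m$. Then
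$\bU=\Omega\p_\theta$, and
\[
\ex,\qquad \bn=\rho(\p_Y+\sigma\p_Z),\qquad \bt=\rho^{-1}\p_Z
\]
form a right-handed orthonormal frame.

Cover the zone $|Y|\le\ell/P$ by adjacent {\bfi blocks} of width $4r$. From
now on $Y$ is measured from the center of its block. We call $|Y|\le r$
the bulk of a block and $||Y|-r|\le2m$ its edges. The edges fill a
fraction $O(m/r)$ of the box.

\paragraph{The velocity field.}
We take $\bu=\bU+\bW_1+\dots+\bW_5$. The first three fields are given by
the same formulas in every block. Fix $h\in C_c^\infty(-2,2)$ with
$h(y)=y^2/2$ for $|y|\le3/2$.
\begin{enumerate}
\item The {\bfi shear} is $\bW_1=m\,\p_Y\big(\Omega r^2h(Y/r)\big)\ex$. For
$|Y|\le3r/2$ it equals $m\Omega Y\ex+O(r^C/\ell)$.

\item The {\bfi Kelvin waves} are $\bW_2=\curl(\Phi\bt)$. Let $\theta_j$
be the kick time nearest to $\theta$, and put
\[
t=\theta-\theta_j,\quad \varphi=X-Yt,\quad w=1+m^2\rho^2t^2,\quad
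\Phi=c_*m^2\rho\,\chi(t)\,w^{-2}\zeta(Y)\,\Gamma(\varphi).
\]
Here $\chi\ge0$ is an even cutoff, supported in $|t|<1/4$ and equal to 1
near zero. The cutoff $\zeta$ equals 1 for $|Y|\le r$, vanishes for
$|Y|\ge r+m$, and varies on the scale $m$. The function $\Gamma$ has period
$P$ and mean zero, and $-\Gamma'=G_P$ is the $P$-periodic extension of
$G$. Up to $O(r^C/\ell)$, the coordinate components are
\begin{equation}\label{W2}
W_2^x=m\Omega\kappa\,(t\zeta G_P+\zeta'\Gamma),\quad
W_2^Y=\Omega\kappa\,\zeta G_P,\quad W_2^Z=\sigma W_2^Y,
\end{equation}
where $\kappa=c_*m\rho^2\chi/(\Omega w^2)$. We take
$c_*=2\Omega_*/(\pi\rho(J_*,1/2))$, so that $\kappa$ tends to $\delta(t)$
as $m,P\to\infty$.

\item The {\bfi brakes} are
$\bW_3=-\curl(\Lambda\Omega\varsigma'(\theta)g(Y)\ex)$, where
\[
g(Y)=(P/4)^2\sum h\big(4(Y-Y_1)/P\big)
\]
and the sum is over $Y_1\in P\mathbb Z$ with $r\le|Y_1|\le r+m$. This is a
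streamwise flow, $W_3^Z=\Lambda\Omega\varsigma'g'$ to leading order,
supported in the edges.
\end{enumerate}
A particle in the bulk with $Y\in P\mathbb Z$ can meet every kick, so these
levels carry dynamo cells. The brakes switch off the cells in the edges,
where the kicks are weakened by $\zeta$.

The fields $\bU,\bW_1,\bW_2,\bW_3$ are reversible under the rotations
$\mathsf R={\rm diag}(-1,1,-1)$ and $\mathsf R={\rm diag}(-1,-1,1)$. That
is, each satisfies $\bW(\mathsf R\mathbf x)=-\mathsf R\bW(\mathbf x)$.

\paragraph{The force.}
Put $\bN(\bu)=-\bu\times\curl\bv$, and let
$\bN[\bu,\bu']=\bN(\bu+\bu')-\bN(\bu)-\bN(\bu')$. Modulo gradients,
\begin{equation}\label{stress}
\bN(\bu)=\dv\mathbf T,\qquad
T_{ij}=v_iu_j-\alpha^2\p_i\bu\cdot\p_j\bu .
\end{equation}
The field $\bu$ is a steady solution for the force
$\mathbf f=-\Delta\bv+\mathbb P\bN(\bu)$, where $\mathbb P$ is the Leray
projection. Let $\|\cdot\|$ be the root mean square over the box. Let
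$\|\cdot\|_*$ be the norm dual to
$(\|\nabla\phi\|^2+\alpha^2\|\Delta\phi\|^2)^{1/2}$ on divergence-free
fields $\phi$ of mean zero. The energy balance and the Cauchy-Schwarz
inequality give, for {\it every} solution on the attractor, a mean
dissipation rate of at most $\|\mathbf f\|_*^2$. Hence
\begin{equation}\label{balance}
\|\nabla\bu\|^2+\alpha^2\|\Delta\bu\|^2\le\epsilon_\alpha
\le\|\mathbf f\|_*^2 .
\end{equation}

\paragraph{Proposition 2.}{\it There are smooth divergence-free fields
$\bW_4=O(m^C/r)$ and $\bW_5=O(m^C/\ell)$, independent of $x$ and of mean
zero, for which $cm^2\le\epsilon_\alpha\le Cm^2$. The constants may depend
on $P$.}

\medskip
The proof occupies the rest of this section. We use
\[
\|\dv\bS\|_*\le\|\bS\|,\qquad \|\Delta\bF\|_*\le\|\bF\|/\alpha,\qquad
\|\bF\|_*\le\ell\|\bF\| .
\]
If $\bF$ has period $mP$ and mean zero in $x$, then also
$\|\bF\|_*\le Cm\|\bF\|$. We call a force {\it negligible} if its norm is
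$O(m^C/\sqrt r+r^C/\ell)$.

\paragraph{The viscous term.}
We have $\|\Delta\bv\|_*^2=\|\nabla\bu\|^2+\alpha^2\|\Delta\bu\|^2$. The
shear contributes an amount comparable to $m^2$. The waves have
wavenumbers of order $w^{1/2}/m$, so $|\nabla\bW_2|\le C$ and
$|\Delta\bW_2|\le Cm^{-1}w^{-1/2}$. Since $\int w^{-1}d\theta\le C/m$, they
contribute at most $C\alpha^2m^{-3}=Cm^2$. The other fields contribute
$O(1)$. By (\ref{balance}), it remains to prove $\|\bN(\bu)\|_*\le Cm$.

\paragraph{The part that oscillates in $x$.}
Only $\bW_2$ depends on $x$. Its support is disjoint from that of $\bW_3$,
and its interactions with $\bW_4$ and $\bW_5$ are negligible. This leaves
$\bN[\bU+\bW_1,\bW_2]+\bN(\bW_2)$.

Modulo gradients, the large velocity $\bU+\bW_1$ enters undifferentiated
only through the transport operator $\Omega(\p_\theta+Y\p_X)$. This
operator annihilates $\varphi$. So the force is $O(m^C)$, and its part in
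the edges is negligible. In the bulk we may freeze the slow variables, at
a cost $O(r^C/\ell)$.

There $\bW_2$ is a plane wave, and $\Delta$ acts on it as
$m^{-2}w\,\p_\varphi^2$. Its self-interaction is a gradient. So is its
cross product with the uniform vorticity of the shear. Its vorticity has
the single component
\[
\p_xv_Y-\p_Yv_x=-\rho^{-1}\Delta(1-\alpha^2\Delta)\Phi
=c_*\chi\big(\alpha^2m^{-2}\Gamma''''-w^{-1}\Gamma''\big).
\]
The factor $\rho w^{-2}$ in $\Phi$ was chosen so that the leading term
here is {\bfi frozen in}, apart from $\chi$. Applying the transport
operator, we find that the force in the $(\ex,\bn)$ plane has a curl of
size at most
\[
\mathfrak c=C\big(\alpha^2m^{-2}|\chi'|+m/w\big).
\]
Up to a gradient and negligible terms, this force is the Laplacian of a
plane wave of size $Cm^3w^{-3/2}\mathfrak c$, cut off by $\zeta$. Since
$w\ge cm^2$ on the support of $\chi'$,
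\[
\alpha^{-1}m^3w^{-3/2}\mathfrak c\le C\big(m^{1/2}+m^{3/2}w^{-5/2}\big).
\]
The mean square of the right side is $O(m^2)$, as required.

One term remains, the cross product of $\bW_2$ with the bounded vorticity
of $\bU$. It is a streamwise plane wave of size $Cmw^{-2}$, and so the
Laplacian of one of size $Cm^3w^{-3}$. Its norm is $O(1)$.

\paragraph{The part averaged in $x$.}
Now the test fields $\phi$ are independent of $x$, so the entries $S_{ix}$
of a stress may be dropped.

The terms containing $\bW_3$ are negligible. Indeed, each is supported in
the edges and has the form $\dv O(m^C)+O(m^C/\ell)$, modulo gradients. For
$\bN(\bW_3)$ this is (\ref{stress}). The term $\bN[\bW_1,\bW_3]$ equals
$(\bW_3\cdot\nabla v_1^x)\ex=O(m^C/\ell)$. For $\bN[\bU,\bW_3]$, write
$\bv_3=\nabla^\perp\Phi_3$. One term is
$\nabla^\perp(\Omega\p_\theta\Phi_3)$. The others are products of
derivatives of the stream functions of $\bW_3$ and $\bv_3$ with bounded
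coefficients whose gradients are $O(1/\ell)$.

Let $\mathbf D$ be the strain rate of $\bU$. The identity
\begin{equation}\label{comm}
\bU\cdot\nabla\Delta F=\Delta(\bU\cdot\nabla F)-2\dv(\mathbf D\nabla F)
\end{equation}
gives $\bN[\bU,\bW_1]=2\alpha^2\dv(\mathbf D\nabla W_1^x)\ex$. We treat
$\bN(\bW_1)$ and $\bN(\bW_2)$ by (\ref{stress}). Up to negligible terms,
these three forces add to $\dv\bS$, where in each block
\[
\bS=\sum_{\iota=1}^3f_\iota(Y/r)\,\mathbf A_\iota(J,\theta),\qquad
\mathbf A_\iota=O(m^C).
\]
Here $f_1=h''$, $f_2=(h'')^2$, and $f_3$ is the indicator of $[-1,1]$. We
smooth $f_3$ on a scale $m^{-C}$, changing $\bS$ by at most 1 in norm. The
$\tau n$ entries of the $\mathbf A_\iota$ vanish. By reversibility their
$xn$ entries are odd in $\theta$.

We can therefore solve $\p_\theta c_\iota=\rho(\mathbf A_\iota)_{xn}$ with
$c_\iota$ periodic and of mean zero in $\theta$. Put
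\[
\bW_4=-\Omega^{-1}\p_Y\Big(\sum_\iota f_\iota c_\iota\Big)\ex .
\]
Then $\bU\cdot\nabla\bW_4$ is the divergence of
$-\sum f_\iota\p_\theta c_\iota\,\ex\otimes\p_Y$. This stress cancels the
$xn$ entries, since $\p_Y\cdot\bn=1/\rho$, and we absorb it into the
$\mathbf A_\iota$. All other terms containing $\bW_4$ are negligible, by
(\ref{stress}) and (\ref{comm}).

Because $\dv\phi=0$, we now have
$\mathbf A_\iota:\nabla\phi=\mathbf k_\iota(J,\theta)\cdot\p_Z\phi$ for
some $\mathbf k_\iota=O(m^C)$. Write $f_\iota$ as its block average plus
$\p_YF_\iota$, where $F_\iota=O(r)$ vanishes at the ends of each block.
Two integrations by parts give
\[
\int\p_YF_\iota\,\mathbf k_\iota\cdot\p_Z\phi
=\int F_\iota\big(\p_Z\mathbf k_\iota\cdot\p_Y\phi
-\p_Y\mathbf k_\iota\cdot\p_Z\phi\big).
\]
The derivatives of $\mathbf k_\iota$ are $O(m^C/\ell)$, so this term is
negligible. Thus we may replace each $f_\iota$ by its block average. We
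then smooth the indicator of the union of the blocks on a scale $m^{-C}$
in $J$, again with an error of at most 1.

\paragraph{Cancelling the large-scale force.}
What is left is $\ell^{-1}\bF(y/\ell,z/\ell)$, where $\bF=O(m^C)$ is smooth
and supported in an annulus about $J=J_*$. We cancel it with
$\bW_5=\ell^{-1}\bW^0(y/\ell,z/\ell)$, where
$\bW^0=(W^{0x},-\p_z\psi_1,\p_y\psi_1)$. Since $-\Delta\psi=\psi$, the
linearized steady Euler equations for this purpose read
\[
\bU^0\cdot\nabla W^{0x}=-F_x,\qquad
\bU^0\cdot\nabla(\Delta+1)\psi_1=-(\p_yF_z-\p_zF_y).
\]
By reversibility both right sides are odd in $y$ and in $z$. Integration
in $\theta$ therefore gives periodic primitives that are even in $y$ and
$z$. We subtract a constant from $W^{0x}$ to make its mean zero.

To the second primitive we may add any combination of $\psi$ and $\psi^3$.
Among even functions, the kernel of $\Delta+1$ is spanned by $\cos y$ and
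$\cos z$. The means of $-\psi$ against these are $(1/2,1)$, and those of
$-\psi^3$ are $(27/8,9/2)$. These vectors are independent, so we can solve
for $\psi_1=O(m^C)$. The $\alpha$ terms in $\bN[\bU,\bW_5]$ are
$O(m^C/\ell^3)$, and the other interactions of $\bW_5$ have stresses
$O(r^C/\ell)$. All are negligible. This proves Proposition 2.

\section{A gap in the linearized spectrum}

\paragraph{The linearized operator.}
Let $\ba$ be a perturbation of $\bv$. Put $\bb=\curl\ba$,
$\ba_\alpha=(1-\alpha^2\Delta)^{-1}\ba$ and $\bq=\curl\bv$. The
linearization at our steady flow is
\begin{align}
\cL\ba&=\Delta\ba-\mathbb P\big(\bu\cdot\nabla\ba+a_i\nabla u_i
-\ba_\alpha\times\bq\big),\label{La}\\
\curl\cL\ba&=\Delta\bb-\bu\cdot\nabla\bb+\bb\cdot\nabla\bu
+\bq\cdot\nabla\ba_\alpha-\ba_\alpha\cdot\nabla\bq .\label{Lb}
\end{align}
With $\Psi=\ell\psi(y/\ell,z/\ell)$, we give the complex divergence-free
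$H^1$ fields of mean zero the Hilbert norm
\[
\tn{\ba}^2=\|\bb\cdot\nabla\Psi\|^2+m^{-2}\big(\|\bb\|^2+\|\ba\|^2\big).
\]
The weight $m^{-2}$ offsets the strong shear. The derivatives of $\bu$ and
$\bu\cdot\nabla\Psi$ are $O(m^C)$. Standard energy estimates therefore
bound $e^{T\cL}$ by $e^{m^CT}$ in this norm. As a map into a fixed Sobolev
space $H^n$, it is bounded by $m^CT^{-n/2}e^{m^CT}$ for $T\le1$.

\paragraph{Proposition 3.}{\it There is a constant $C_0$ such that, for
all large $P$ and $m\ge m_0(P)$,}
\[
\tn{(\lambda-\cL)^{-1}}\le C_0\quad\hbox{\it when}\quad
{\rm Re}\,\lambda=\gamma_\pm,\quad
|{\rm Im}\,\lambda+\ell\Omega_*|\le2\ell/P .
\]

\medskip
Suppose not. Then there is a sequence with $P\to\infty$, with $m\to\infty$
as fast as we please, and with $\tn\ba=1$ and
$\tn{(\lambda-\cL)\ba}\to0$. We write $\gamma={\rm Re}\,\lambda$. Constants
in this section do not depend on $P$. After applying
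$e^{T(\cL-\lambda)}$ with $T=m^{-C}$, we may assume that $\ba$ and
$(\lambda-\cL)\ba$ are $O(m^C)$ in $H^n$, for a large fixed $n$.

\paragraph{The nonlocal terms.}
Long waves cannot resonate at the high frequency ${\rm Im}\,\lambda$. To
see this, let $\varkappa$ be a small constant and let $\Xi$ be the Fourier
multiplier $(2\varkappa-|\mathbf k|)_+$. The modes of $\bU$ have
wavenumber $1/\ell$ and amplitude $O(\ell)$, so
\[
\|\Xi\,\bU\cdot\nabla\ba\|\le C\varkappa\ell\|\Xi\ba\|+C\|\ba\| .
\]
The other terms in (\ref{La}) are $O(r^C)$, while $|\lambda|\ge c\ell$.
Hence $\|\Xi\ba\|=O(r^C/\ell)$. It follows that
\[
\|\ba\|\le C\|\bb\|+o(1),\qquad
\alpha^2\ba_\alpha=\mathcal K\bb+O(r^C/\ell),
\]
where $\mathcal K$ is a smooth Fourier multiplier of order $-3$, uniformly
in $\alpha$.

From the formulas of section 3,
\[
\alpha^{-2}\bq=-\rho^4\Lambda\Omega\varsigma'g''''\,\ex+O(m^{-2}),
\]
and the same holds for its derivatives. Since $g''''=O(P^{-2})$, the last
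two terms of (\ref{Lb}) tend to zero in our norm, with one exception. This
is the contribution of $g''''\p_x\mathcal K\bb$ to $\bb\cdot\nabla\Psi$,
which we keep.

\paragraph{Reduction to one block.}
Outside the parts $|Y|\le17r/16$ of the blocks there are no waves or
brakes. There the pair $(\bb\cdot\nabla\Psi,\bb/m)$ obeys an
advection-diffusion system, up to $o(1)$. Its zeroth order terms come from
$\nabla\bU$ and $\nabla\bW_1/m$, and are bounded by an absolute constant
$C_1$. We multiply by a cutoff varying on the scale $r$ in $Y$ and use
$\gamma>C_1+1$. The energy estimate shows that the pair and its gradient
tend to zero in $L^2$ outside the parts $|Y|\le9r/8$.

In a block with center $J_c$, put
$k=-{\rm Im}\,\lambda/(\ell\Omega(J_c))$, which tends to 1. Take a cutoff
$\vartheta$ supported in $(-3/2,3/2)$ and equal to 1 on $[-5/4,5/4]$. In
terms of the coordinate components of $\bb$, set
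\[
\bB=e^{-ikZ}\vartheta(Y/r)\,\big(b^x/m,\ b^Y,\ b^Z/m\big).
\]
The large terms in $\lambda+\Omega\p_\theta$ cancel, so (\ref{Lb}) shows
that $\p_\theta\bB=O(r^C)$ in high Sobolev norms. With errors
$O(r^C/\ell)$, we may therefore replace $\p_Z$ by $ik$ in all other terms
and freeze the coefficients at $J_c$. This applies also to $\mathcal K$,
whose kernel is integrable and decays rapidly.

The squared errors, summed over the blocks, tend to zero, while the sum of
the squared norms of the fields $\bB$ does not. So in some block the
relative error tends to zero. We normalize $\bB$ there in
$L^2(dX\,dY\,d\theta)$ over one period. Using (\ref{W2}) and dividing by
$\Omega$, we obtain
\begin{multline}\label{red}
\big(\p_\theta+Y\p_X+\gamma/\Omega+iV+\kappa\cG\big)\bB\\
=\big[d(\p_Y+is)^2+\Omega^{-1}m^{-2}\p_X^2-d_0+E\big]\bB
+\p_X\mathcal Q\bB+\bF,\qquad \|\bF\|\to0 .
\end{multline}
Here $E$ is extended by zero to the third component. The coefficients
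$d=\rho^2/\Omega$, $s=k\sigma$ and $d_0=k^2/(\rho^2\Omega)$ converge to
those of section 2, and
\begin{align*}
V&=kY\Omega'/\Omega+k\Lambda\varsigma'(\theta)g'(Y),\\
\cG&=\zeta G_P(\varphi)(\p_Y+is)-\zeta G_P'(\varphi)E^T
+(t\zeta G_P+\zeta'\Gamma)\p_X+M .
\end{align*}
The matrix $M$ satisfies $\kappa|M|\le C(1+m|t|)^{-3}$, and the transport
field in $\cG$ is divergence-free. The operator $\mathcal Q$ is
$\varsigma'(\theta)g''''(Y)$ times a Fourier multiplier in $(X,Y)$ that
gains three derivatives in $Y$. Thus, with
$\langle D_Y\rangle=(1-\p_Y^2)^{1/2}$,
\begin{equation}\label{Q}
\|\langle D_Y\rangle\mathcal Q\langle D_Y\rangle\|\le CP^{-2}.
\end{equation}

\paragraph{Two energy estimates.}
Let $\cI$ be the interval $|\theta|\le1/8$, and let $\|\cdot\|_\cI$ be the
$L^2$ norm over it. Put $\mu=m(1+m|t|)^{-4}$, so that $\kappa\le C\mu$ and
$\int\mu\,d\theta\le C$. Let $\chi_1(\theta)\ge0$ equal 1 within $1/8$ of
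the integers and vanish on the support of $\kappa$. Define
\begin{align*}
\mathcal E&=\int\big[(1+\mu)|\bB|^2+|\p_Y\bB|^2+m^{-2}|\p_X\bB|^2\big],\\
\mathcal N&=\int\chi_1\big||D_X|^{1/2}\langle D_Y\rangle^{-1}\bB\big|^2 .
\end{align*}

First pair (\ref{red}) with $a(\theta)\bB$, where
$a'/a=-C_2(1+\mu)+C_3\mathbf 1_\cI$. The constant $C_2$ is large, and
$C_3$ makes $a$ periodic. The weight is bounded above and below, and its
derivative absorbs the zeroth order terms. With (\ref{Q}) we get
\[
\mathcal E\le C\|\bB\|_\cI^2+CP^{-2}\mathcal N+o(1).
\]

Next pair (\ref{red}) with
$\chi_1\,{\rm sgn}(D_X)\arctan(D_Y)\bB$. The commutator of this multiplier
with $Y\p_X$ produces $\mathcal N$. Its commutator with $V$ is bounded,
since $|\p_YV|\le C$ and the kernel of $\arctan D_Y$ is a multiple of
$e^{-|Y|}/Y$. Hence
\[
\mathcal N\le C\mathcal E+CP^{-2}\mathcal N+o(1).
\]

Together these give $\mathcal E+\mathcal N\le C\|\bB\|_\cI^2+o(1)$. In
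particular $\|\bB\|_\cI\ge c$. By interpolation,
$\||D_X|^{1/4}\bB\|_\cI\le C$. By (\ref{Q}), $\mathcal Q\bB\to0$ in $L^2$.

\paragraph{The limit problems.}
Extend $\bB$ to all real $X$ and $\theta$, and use the moving coordinates
$X'=X-X_0-Y_0\theta$, $Y'=Y-Y_0$. Consider the densities of the bounded
quantities above, using difference quotients for $|D_X|^{1/4}$. Add the
density $|\bF|^2+|\mathcal Q\bB|^2$, divided by its total integral.
Integrate the sum against $(1+|\theta|+|X'|+|Y'|)^{-4}$, and average over
$(X_0,Y_0)$. By Fubini's theorem, for some center the result is at most
$C$ times the integral of $|\bB|^2$ over $[-1,1]^2\times\cI$, and the
latter is positive. We normalize it to 1 and remove the phase
$\exp(-i\int_0^\theta V(Y_0,\theta')\,d\theta')$.

On this unit box we have bounds in $H^{1/4}_X$ and $H^1_Y$, and
(\ref{red}) bounds $\p_\theta\bB$ in a negative Sobolev space. By the
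Aubin-Lions lemma, a subsequence converges strongly there. It converges
weakly on bounded sets to a {\it nonzero} field of polynomial growth in
$L^2$, as does its $Y$ derivative.

We may assume that $\zeta(Y_0)\to\zeta_0$ and $g''(Y_0)\to g_0$. We may
also assume that each translate $G_P(X'+X_0+Y_0\theta_j)$ converges
locally to a translate $G_j$ of $G$ or to $G_j=0$. Away from the kicks,
\[
V(Y,\theta)-V(Y_0,\theta)\to(v_0+g_0\Lambda\varsigma')Y',\qquad
v_0=\Omega'(J_*)/\Omega_* .
\]
Multiplication by $\exp(iv_0X'+ig_0\Lambda\varsigma Y')$ removes this
term. The limit, multiplied by $e^{\gamma\theta/\Omega_*}$, then solves
(\ref{cell}) with $s-g_0\Lambda\varsigma$ in place of $s$.

To pass through a kick, let $\cG_j'$ be the operator in (\ref{kick}) formed
with $\zeta(Y_0)G_P(X'+X_0+Y_0\theta_j)$ and the actual value of
$s(\theta_j)$. Since $\varphi=X'+X_0+Y_0\theta_j-Y't$, the coefficients of
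$\kappa(\cG-\cG_j')$ are locally $O((1+m|t|)^{-3})$. Put
$\hat\kappa(t)=\int_{-1/2}^t\kappa$. For a test function $\phi$, the
pairing of $e^{\hat\kappa\cG_j'}\bB$ with $\phi$ has a $\theta$ derivative
bounded in $L^2$. So its limit is continuous. This is the jump condition
(\ref{kick}), with $\zeta_0G_j$ in place of $G$.

The third component is uncoupled in the limit, and its evolution is a
contraction. For the first two there are three cases.
\begin{enumerate}
\item No two consecutive kicks are present. The growth over two units of
time is then at most $4k_0<e^{2\gamma/\Omega_*}$.
\item Two consecutive kicks are present, and the cell is braked. The
presence of both kicks means that $Y_0$ stays at a bounded distance from a
level $Y_1\in P\mathbb Z$ with $|Y_1|\le r+m$. If $|Y_1|\ge r$, then
$g_0=1$, and the choice of $\Lambda$ excludes any growth.
\item Two consecutive kicks are present, and $|Y_1|<r$. Then $\zeta_0=1$
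and $g_0=0$. After a bounded change of center we have exactly the problem
(\ref{cell}), (\ref{kick}). The operator $\cM$ has no spectrum on
$|z|=e^{2\gamma/\Omega_*}$.
\end{enumerate}
In each case a compactly supported solution of the limit equation for
$\bB$, with errors in the equation and in the jumps, is bounded in $L^2$ by
the square-summed errors. This follows from Duhamel's formula in the first
two cases, and from Fourier series in the number of periods in the third.

\paragraph{The contradiction.}
Let $\mathcal B(R)$ be the integral of $|\bB|^2$ over
$|\theta|,|Y'|\le R$, $|X'|\le R^2$. Multiply the limit by a smooth cutoff
adapted to this box. Its commutators with $\p_\theta+Y'\p_{X'}$, with the
diffusion and with the kicks have coefficients $O(1/R)$. The local energy
inequality bounds $\p_Y\bB$, and the values of $\bB$ at the kicks, by
$\mathcal B(3R)$. Hence
\[
\mathcal B(R)\le CR^{-2}\mathcal B(3R)\quad\hbox{for all large }R .
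\]
A nonzero field satisfying this inequality grows faster than every power
of $R$. This contradiction proves Proposition 3.

\section{Counting degrees of freedom}

Let $\mathcal U$ be the span of the generalized eigenvectors of $\cL$ with
${\rm Re}\,\lambda>0$. It is finite dimensional. Since $\cL$ is far from
normal, approximate eigenvectors alone do not give eigenvalues. We use the
gap to show that they lie close to $\mathcal U$.

\paragraph{Lemma 4.}{\it If $\gamma_-\le{\rm Re}\,\lambda\le\gamma_+$ and
$|{\rm Im}\,\lambda+\ell\Omega_*|\le\ell/P$, then
${\rm dist}(\ba,\mathcal U)\le2C_0\tn{(\lambda-\cL)\ba}$.}

\medskip\noindent{\it Proof.}
Let $\cL'$ be the operator induced on the quotient by $\mathcal U$. Then
$e^{\cL'}$ has spectral radius at most 1. Since $e^\cL$ maps into $H^5$,
its trace norm is at most $e^{m^C}\ell^3$, and the same holds for
$e^{\cL'}$.

For a trace class operator $B$ one has
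$\|(1-B)^{-1}\|\le\det(1+|B|)/|\det(1-B)|$ \cite[Ch.~V]{GK}. If the
spectral radius of $B$ is at most $1/2$, this is at most
$\exp(3\|B\|_1)$. We apply it to $B=e^{\cL'-\lambda}$ in the formula
\[
(\lambda-\cL')^{-1}=(1-e^{\cL'-\lambda})^{-1}
\int_0^1e^{T(\cL'-\lambda)}dT .
\]
Thus $\log\|(\lambda-\cL')^{-1}\|$ is subharmonic and at most
$Ce^{m^C}\ell^3$ for ${\rm Re}\,\lambda\ge\gamma_-$.

Consider the rectangle whose vertical sides are the segments in
Proposition 3. On these sides the function is at most $\log C_0$. The
rectangle has fixed width. Seen from its middle half, the horizontal sides
have harmonic measure at most $Ce^{-c\ell/P}$. Since
$e^{m^C}\ell^3e^{-c\ell/P}\to0$, the resolvent of $\cL'$ is at most $2C_0$
there. \hfill$\Box$

\paragraph{An approximate mode in one cell.}
Let $e^{2\mu_0}$ be a point of maximal modulus in the spectrum of $\cM$. It
is an approximate eigenvalue, and
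$\gamma_-<\Omega_*{\rm Re}\,\mu_0<\gamma_+$. Given $\delta>0$, we evolve an
approximate eigenvector, multiply by $e^{-\mu_0\theta}$, and correct the
small mismatch after one period. After truncation and smoothing we obtain
a 2-periodic field $\bB_0$ with these properties:
\begin{itemize}
\item it has compact support in $(X,Y)$, and $\|\bB_0\|_\cI=1$;
\item $e^{\mu_0\theta}\bB_0$ solves (\ref{cell}) with an $L^2$ error at
most $\delta$ per period;
\item it is smooth between kicks, and near $\theta_j$ it equals
$\exp(-\mathbf 1_{t>0}\cG_j)\mathbf C_j$ with $\mathbf C_j$ smooth.
\end{itemize}
For $|t|\le1/4$ replace it by $\exp(-\hat\kappa\cG_j')\mathbf C_j$, with
$\cG_j'$ formed from $G$ and the actual value of $s(\theta_j)$. Interpolate
over $1/4\le|t|\le3/8$, where the two expressions differ by $o(1)$. Call
the result $\bB_1$. The singular term $\kappa\cG_j'$ now cancels exactly,
and $\kappa(\cG-\cG_j')\bB_1$ tends to zero in $L^2$.

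\paragraph{Many approximate modes.}
Choose a block, a level $Y_1\in P\mathbb Z$ with $|Y_1|\le r/2$, and an
integer $\beta$ modulo $N_x=L/(mP)$. With
$X_l=X-Y_1(\theta-1/2)-lP$, put
\[
\bB=e^{-ikY_1\theta\,\Omega'/\Omega}\sum_{l\in\mathbb Z}
e^{2\pi i\beta l/N_x}e^{-iv_0X_l}\,\bB_1(X_l,Y-Y_1,\theta).
\]
This solves (\ref{red}), with $\mu_0$ in place of $\gamma/\Omega$, up to a
relative error $C\delta+o(1)$. The field $e^{ikZ}\bB$ has period 4 in
$\theta$ when $k$ lies in a certain arithmetic progression, whose step is
of order $1/\ell$. For such $k$, let $\ba$ be the Leray projection of the
one-form
\[
(ik)^{-1}e^{ikZ}\big(B^{(2)}dx-mB^{(1)}dY\big),
\]
where $B^{(1)},B^{(2)}$ are the components of $\bB$. Its curl has
$(b^x/m,b^Y)=e^{ikZ}\bB$, up to $O(r^C/\ell)$. The third component $b^Z/m$
is $O(1/m)$ and contributes an error $O(m^{-1/2})$.

Take $\lambda=\Omega_*\mu_0-ik\ell\Omega(J_c)$. Both $\ba$ and
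$(\lambda-\cL)\ba$ oscillate along the streamlines with wavenumber
$k/\rho>2\varkappa$. Freezing the coefficients as before shows that their
parts with wavenumbers below $\varkappa$ are $O(r^C/\ell)$. So the
reduction of section 4 applies in reverse. Let $\mathcal R\ba$ be the
restriction of $(b^x/m,b^Y)$ to $\theta\in\cI$ in the blocks. The map
$\mathcal R$ is uniformly bounded, and on normalizing
$\|\mathcal R\ba\|=1$ we have
\[
\tn{(\lambda-\cL)\ba}\le C\delta+o(1),
\]
with $C$ independent of $\delta$ and $P$.

We now fix $\delta$ small, then $P$ large, and take $m\ge m_0(P)$. By
Lemma 4, each $\mathcal R\ba$ with
$|{\rm Im}\,\lambda+\ell\Omega_*|\le\ell/P$ lies within $1/2$ of
$\mathcal R\,\mathcal U$. There are at least $c\ell/P^2$ levels, $N_x$
values of $\beta$, and $c\ell/P$ values of $k$. The total is
\[
N\ge cL^3/m .
\]

\paragraph{Independence of the modes.}
On $\cI$ we have $\bB_1=\bB_0$, and $\mathcal R\ba$ is a constant multiple
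of $e^{ikZ}\bB$, up to $O(r^C/\ell)$. Fields from different levels have
disjoint supports. Those with different $\beta$ are orthogonal. Those that
differ only in $k$ differ by factors $e^{i\pi n\theta/2}$ with integer $n$.
Thus the $N$ normalized fields $e^{ikZ}\bB$ satisfy Bessel's inequality
with a fixed constant. Each has a projection of squared norm at least
$1/2$ on $\mathcal R\,\mathcal U$. Summing Bessel's inequality over an
orthonormal basis of that space gives
\begin{equation}\label{count}
\dim\mathcal U\ge cN\ge cL^3/m .
\end{equation}

\paragraph{Proof of the theorem.}
We use the unstable manifold theorem \cite{BV,Henry}. If a steady state of
a smooth semilinear parabolic equation has $n$ eigenvalues with positive
real part, counted with multiplicity, then an $n$-dimensional $C^1$
manifold of solutions tends to it backward in time. This manifold lies in
the global attractor. Hence $\dim_H\mathcal A\ge cL^3/m$.

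Take $m=R^{1/4}$ and $L_0=mP$. The condition $\ell\ge r^{n_1}$ holds when
$L/\alpha\ge R^{n_0}$, for a suitable $n_0$. By Proposition 2,
$Re_\alpha=\alpha^{4/3}\epsilon_\alpha^{1/3}$ is comparable to $m^4=R$.
Finally,
\[
L^3/m=(L/\alpha)^3m^{13/2}=(L/\alpha)^3R^{13/8}.
\]
Restoring the units gives (\ref{main}). \hfill$\Box$

\section{Guide to related work}

\paragraph{Dimension estimates.}
The upper bound of \cite{FHT2} was restated by Gibbon and Holm \cite{GH} in
terms of a Reynolds number based on the velocity. Lower bounds have usually
come from Kolmogorov flows. See \cite{BV,Liu} for the Navier-Stokes
equations, \cite{IT} for the two dimensional NS$-\alpha$ model, and
\cite{IKZ} for the three dimensional damped Euler-Bardina model.
Heuristically, a Kolmogorov flow of wavenumber $k\gg1/\alpha$ near its
threshold of instability has $\kappa_\alpha\sim k$, and so gives no more
than $N_{dof}$. We know of no published lower bound for (\ref{model}) that
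exceeds $N_{dof}$.

\paragraph{Sources of the method.}
Sheared plane waves as exact solutions go back to Kelvin and to Craik and
Criminale \cite{CC}. Fabijonas and Holm \cite{FH} carried them over to the
NS$-\alpha$ model. The cell is a relative of the stretch-fold-shear dynamo
of Bayly and Childress \cite{BC}. Its alternating phases $s_j$ are what
allow it to escape Zeldovich's theorem against planar dynamos \cite{Z}.
Coti Zelati, Sorella and Villringer \cite{CSV} obtain growth for a pulsed
flow from a limit of strong stretching, and Lemma 1 follows a similar plan
with a different limit operator.

Section 4 uses the method of limit operators \cite{RRS} and a multiplier
of the kind familiar in kinetic theory \cite{Bouchut}. Lemma 4 adapts the
maximum principle argument by which Tang and Zworski \cite{TZ} and Stefanov
\cite{St} pass from quasimodes to resonances.

\paragraph{What remains open.}
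Our forces are specially designed and act on fine scales. The theorem does
not contradict the $k^{-3}$ law for typical turbulence, or the simulations
of \cite{Graham}. It shows that the saving (\ref{ndof}) does not follow
from the equations and the dissipation rate alone. We do not know whether
$13/8$ is the best exponent for steady forces, or whether the excess over
$Re^{3/2}$ persists when $\alpha/L$ is fixed.

\end{document}
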